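\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb{C}}}
\newcommand\Chat{{\hat{\mathbb{C}}}}
\newcommand\D{{\mathbb{D}}}
\newcommand\Dbar{{\overline{\mathbb{D}}}}
\newcommand\Outer{{\mathcal{O}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Prob{{\mathbf{P}}}
\newcommand\Loops{{\mathcal{L}}}
\newcommand\V{{\mathbf{V}}}
\newcommand\W{{\mathbf{W}}}
\newcommand\sm{\smallsetminus}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Involutions and\\the normalized Brownian loop measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

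\begin{abstract}
The Brownian loops in the plane that meet two disjoint
nonpolar sets have infinite total mass.
Field and Lawler proved that subtracting a doubly
logarithmic term leaves a finite, M\"obius invariant
quantity.
We give a short proof of their theorem.
The limit exists because of a single estimate for the loops
of a given radius.
Its invariance then needs no further estimate, because an
involution exchanges two sets of loops of finite mass.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Lawler and Werner constructed in~\cite{LW} a conformally
invariant measure $\mu$ on unrooted planar loops, the
\emph{Brownian loop measure}.
It describes how the Schramm--Loewner evolution (SLE)
responds to a change of domain.
The relevant quantity is $\Lambda(V_1,V_2;D)$, the mass of
the loops in a domain~$D$ that meet both $V_1$ and~$V_2$.

To compare reversed radial SLE with whole-plane SLE one
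would like to take $D=\C$, but then the large loops make
this mass infinite.
Field and Lawler overcame the difficulty with the following
result~\cite[Theorem~1.1]{FL}, in which
$\Outer_r=\{z\in\C:|z|>r\}$.

\begin{theorem}
\label{main}
Let $V_1$ and $V_2$ be disjoint, closed, nonpolar subsets of
the Riemann sphere~$\Chat$.  Then
\[
\Lambda^*(V_1,V_2)
:=\lim_{r\downarrow0}\,
\bigl[\Lambda(V_1,V_2;\Outer_r)-\log\log(1/r)\bigr]
\]
exists and is finite, and for every M\"obius
transformation~$f$,
\[
\Lambda^*(f(V_1),f(V_2))=\Lambda^*(V_1,V_2).
\]
\end{theorem}

The quantity $\Lambda^*$ has since been used by
Zhan~\cite{Zhan} to define SLE loop measures in subdomains
of the sphere, and by Carfagnini and Wang~\cite{CW} and Luo
and Maibach~\cite{LM} in the study of Loewner energy.
These papers take Theorem~\ref{main} from~\cite{FL}, and we
know of no other proof.

The argument in~\cite[Sects.~4.1--4.3]{FL} runs through
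twenty numbered results.
After the limit has been constructed, it is shown not to
depend on the point around which the small disk is removed.
This requires asymptotics for harmonic measure and for the
bubble measure in the plane with two small holes of
different sizes.
They lead to the fact that each of two competing masses
tends to $\log2$.

Our proof keeps the cutoff fixed and moves the sets instead.
Suppose that $f$ is a M\"obius involution, and let $\Loops$
be the set of loops that meet $V_1$ and~$V_2$.
The loops in $\Loops\cap f\Loops$ contribute equally to
$\Lambda^*(V_1,V_2)$ and to $\Lambda^*(f(V_1),f(V_2))$, so
the difference of these two numbers is
\begin{equation}
\label{index}
\mu[\Loops\sm f\Loops]-\mu[f\Loops\sm\Loops].
\end{equation}
Both terms are finite, because the normalized limit exists
for four sets just as it does for two.
They are equal, because $f$ preserves $\mu$ and exchanges
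the two sets of loops.
Since involutions generate the M\"obius group, invariance
follows, and domains with two holes are never needed.

Our proof of existence is a condensed form of the method
of~\cite{FL}, which also integrates a bubble estimate over
the radius and uses a renewal inequality like the one in
Lemma~\ref{escape}.
The extension to several sets and the relation
\eqref{split} appear there as well, after the theorem has
been proved.
What we add is that they imply the invariance.
Expressions of the form~\eqref{index} are familiar in group
theory under the names transfer character and index map; see
Cornulier~\cite[Sect.~4.H]{Cor} and, for measure spaces, Le
Ma\^itre and Slutsky~\cite{LS}.
No result of these papers or of~\cite{FL} is used below.

The paper is arranged as follows.
Sect.~\ref{sec:prelim} recalls the definitions and the two
standard properties of $\mu$ that we quote.
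Theorem~\ref{main} is proved in
Sects.~\ref{sec:radius}--\ref{sec:invariance}.
Sect.~\ref{sec:annulus} is a supplement, which derives the
estimate of $\Lambda^*$ needed for the application to SLE
in~\cite{FL}.  We do not revisit the SLE argument itself.

\section{Preliminary results}
\label{sec:prelim}

Disks, circles and annuli are written
\begin{gather*}
\D_r=\{z:|z|<r\},\qquad \D=\D_1,\qquad C_r=\partial\D_r,\\
A_r=\{z:1<|z|<r\},\qquad \Outer_r(z)=z+\Outer_r.
\end{gather*}
The \emph{radius} of a compact set or loop $K$ is
$\rad K=\max\{|z|:z\in K\}$.
A subscript on $O(\cdot)$ lists everything on which the
implied constant depends.

\subsection{Brownian motion}

For a complex Brownian motion $B_t$ and a closed set
$V\subset\Chat$, put
\[
T_V=\inf\{t>0:B_t\in V\},\qquad \tau_r=T_{C_r}.
\]
The set $V$ is \emph{nonpolar} if $\Prob^w\{T_V<\infty\}>0$
for some, or equivalently every, $w\in\C$.
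In that case $V\cap\Dbar_a$ is nonpolar for large~$a$.
M\"obius images of nonpolar sets are nonpolar, by conformal
invariance of Brownian motion.

We write $h_D(w,z)$ for the Poisson kernel of~$D$.
We need two classical formulas
(see~\cite[Chapter~2]{Lconf}):
\begin{align}
\Prob^w\{\tau_r<\tau_1\}&=\frac{\log|w|}{\log r},
&&w\in A_r,
\label{ruin}\\
h_{\D_r}(w,z)&=\frac1{2\pi r}\,\frac{r^2-|w|^2}{|z-w|^2},
&&w\in\D_r,\ z\in C_r.
\label{poisson}
\end{align}

\subsection{The bubble measure}

The definitions here are those of~\cite[Sect.~3]{LW}.
Let $D$ be a disk or an annulus.
For $w\in D$ and $z\in\partial D$, let $\omega_D(w,z)$ be
$h_D(w,z)$ times the law of Brownian motion from~$w$,
conditioned to leave $D$ at~$z$ and stopped there.
For distinct $z,w\in\partial D$, the \emph{excursion
measure} and the \emph{bubble measure} are
\[
\omega_D(z,w)=\lim_{\epsilon\downarrow0}
\frac1\epsilon\,\omega_D(z+\epsilon\mathbf n,w),
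\qquad
m_D(z)=\lim_{\epsilon\downarrow0}
\frac\pi\epsilon\,\omega_D(z+\epsilon\mathbf n,z),
\]
where $\mathbf n$ is the inward unit normal at~$z$.
The measure
\[
\nu_r=\frac1\pi\int_{C_r}m_{\D_r}(z)\,|dz|
\]
is carried by loops of radius~$r$.

Let $r>1$, $z\in C_r$ and $\zeta\in A_r$.
By the strong Markov property at $\tau_1$, the restriction
of $\omega_{\D_r}(\zeta,z)$ to paths that meet $\Dbar$ is
$\int_{C_1}\omega_{A_r}(\zeta,w)\oplus\omega_{\D_r}(w,z)\,|dw|$,
where $\oplus$ denotes concatenation under the product
measure.
Take $\zeta=z+\epsilon\mathbf n$, divide by $\epsilon$ and
let $\epsilon\downarrow0$.
We find that the restriction of $\nu_r$ to loops that meet
$\Dbar$ is
\begin{equation}
\label{inout}
\int_{C_r}\int_{C_1}
\omega_{A_r}(z,w)\oplus\omega_{\D_r}(w,z)\,|dw|\,|dz|.
\end{equation}
By~\eqref{ruin}, the inward normal derivative of
$\Prob^\zeta\{\tau_1<\tau_r\}$ on $C_r$ is $1/(r\log r)$.
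Writing $\|\cdot\|$ for total mass, we therefore have
\begin{equation}
\label{flux}
\int_{C_r}\int_{C_1}\|\omega_{A_r}(z,w)\|\,|dw|\,|dz|
=\frac{2\pi}{\log r}.
\end{equation}

\subsection{The loop measure}

Let $b$ be a complex Brownian bridge of duration $1$ from
$0$ to~$0$.
The loop measure $\mu$ is the image of
\[
\text{area}(dz)\times\frac{dt}{2\pi t^2}\times
(\text{law of }b)
\]
under the map that sends $(z,t,b)$ to the unrooted loop
$z+\sqrt t\,b(\cdot/t)$.
Since the trace of $b$ has zero area, the loops through a
given point form a null set.
Also, for $d>0$,
\begin{equation}
\label{small}
\begin{aligned}
\mu[\gamma\subset\D_4,\ \diam\gamma\ge d]
&\le16\pi\int_0^\infty
\Prob\{\sqrt t\diam b\ge d\}\,\frac{dt}{2\pi t^2}\\
&=8d^{-2}\,\E[(\diam b)^2]<\infty.
\end{aligned}
\end{equation}

We quote two basic properties of~$\mu$, which are also taken
as given in~\cite{FL}.

\begin{proposition}[Lawler--Werner]
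\label{LWprop}
The measure $\mu$ is invariant under M\"obius
transformations.  As measures on unrooted loops,
\begin{equation}
\label{polar}
\mu=\int_0^\infty\nu_r\,dr.
\end{equation}
\end{proposition}

The first statement is conformal
invariance~\cite[Proposition~6]{LW} in the domain
$\C\sm\{f^{-1}(\infty)\}$, which contains almost every loop.
The second is the polar form of the bubble
decomposition~\cite[Proposition~7]{LW}, in which a loop is
rooted at its point of largest modulus; see
also~\cite[Sect.~2.5]{BLV}.

For a finite list $\V=(V_1,\dots,V_k)$ of closed subsets
of~$\Chat$, let $\Loops(\V)$ be the set of loops that meet
every~$V_j$, and put
\[
\Lambda(\V;D)=\mu[\gamma\in\Loops(\V),\ \gamma\subset D].
\]
We write $(\V,\W)$ for two lists joined together, so that
$\Loops(\V,\W)=\Loops(\V)\cap\Loops(\W)$.

\section{The normalized loop measure}
\label{sec:proof}

It is convenient to use the cutoff $\D_R$ with $R\to\infty$.
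We pass to $\Outer_r$ by an inversion at the end of the
proof.

\subsection{Loops of a given radius}
\label{sec:radius}

In this subsection $K\subset\D$ is compact and nonpolar, and
\[
\alpha_K=\inf_{|w|=1}\Prob^w\{T_K<\tau_2\}.
\]

\begin{lemma}
\label{escape}
We have $\alpha_K>0$, and for $|w|=1$ and $r\ge2$,
\[
\Prob^w\{\tau_r<T_K\}\le\frac{\log2}{\alpha_K\log r}.
\]
\end{lemma}

\begin{proof}
The function $\Prob^w\{T_K<\tau_2\}$ is nonnegative and
harmonic near~$C_1$, so if $\alpha_K=0$ it vanishes on all
of~$C_1$.
The strong Markov property at the successive returns from
$C_2$ to $C_1$ then shows that Brownian motion from $C_1$
never hits~$K$, a contradiction.

Let $q=\sup_{|w|=1}\Prob^w\{\tau_r<T_K\}$.
To reach $C_r$ before $K$, a path from $C_1$ must first
reach $C_2$ before~$K$.
It must then either reach $C_r$ before $C_1$, or return to
$C_1$ and reach $C_r$ before $K$ from there.
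By~\eqref{ruin},
\[
q\le(1-\alpha_K)\Bigl(\frac{\log2}{\log r}+q\Bigr),
\]
which gives the bound.
\end{proof}

\begin{lemma}
\label{radius}
For $r\ge4$,
\begin{align}
\nu_r[\Loops(\Dbar)]&=\frac{1+O(1/r)}{r\log r},
\label{hit}\\
\nu_r[\Loops(\Dbar)\sm\Loops(K)]
&\le\frac5{\alpha_K\,r\log^2r}.
\label{miss}
\end{align}
\end{lemma}

\begin{proof}
Let $w\in C_1$ and $z\in C_r$.
By~\eqref{poisson}, the second factor $\omega_{\D_r}(w,z)$
in~\eqref{inout} has mass $[1+O(1/r)]/(2\pi r)$.
Multiplying by~\eqref{flux} gives~\eqref{hit}.

If the loop misses $K$, then its second piece reaches
$C_{r/2}$ before~$K$.
By the strong Markov property, the mass of this event under
$\omega_{\D_r}(w,z)$ is
\[
\E^w\bigl[h_{\D_r}(B_{\tau_{r/2}},z);\ \tau_{r/2}<T_K\bigr]
\le\frac3{2\pi r}\cdot\frac{\log2}{\alpha_K\log(r/2)},
\]
where we have used~\eqref{poisson} and Lemma~\ref{escape}.
Multiplying by~\eqref{flux} gives~\eqref{miss}, since
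$\log(r/2)\ge\frac12\log r$ and $6\log2<5$.
\end{proof}

\subsection{Existence of the limit}
\label{sec:existence}

Call a list $\V=(V_1,\dots,V_k)$, $k\ge2$, of closed
nonpolar subsets of $\Chat$ \emph{admissible} if
$V_1\cap V_2=\emptyset$.
No other pair is required to be disjoint.

\begin{proposition}
\label{exists}
For every admissible $\V$ there is a real number
$\lambda(\V)$ such that, as $R\to\infty$,
\[
\Lambda(\V;\D_R)=\log\log R+\lambda(\V)+O_\V(1/\log R).
\]
\end{proposition}

\begin{proof}
One of $V_1,V_2$ omits $\infty$, so we may suppose that
$V_1$ is a compact subset of~$\C$.
For $a>0$ we have
$\Lambda(\V;\D_R)=\Lambda(a\V;\D_{aR})$ and
$\log\log(aR)=\log\log R+O_a(1/\log R)$.
It is therefore enough to treat $a\V$ for a small~$a$.
Thus we may assume that $V_1\subset\D$ and that each $V_j$
contains a compact nonpolar set $K_j\subset\D$.

Now $\Loops(\V)\subset\Loops(\Dbar)$, and every loop in the
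difference misses some~$K_j$.  By Lemma~\ref{radius},
\[
\nu_r[\Loops(\V)]
=\frac1{r\log r}+O_\V\Bigl(\frac1{r\log^2r}\Bigr),
\qquad r\ge4,
\]
and by~\eqref{polar},
\[
\Lambda(\V;\D_R)
=\Lambda(\V;\D_4)+\int_4^R\nu_r[\Loops(\V)]\,dr.
\]
The term $\Lambda(\V;\D_4)$ is finite by~\eqref{small} with
$d=\dist(V_1,V_2)>0$.
The main term of the integrand contributes
$\log\log R-\log\log4$.
The error term is integrable on $[4,\infty)$, and its
integral over $[R,\infty)$ is $O_\V(1/\log R)$.
\end{proof}

\subsection{M\"obius invariance}
\label{sec:invariance}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\V$ and $\W$ are admissible, then so is $(\V,\W)$, and
\[
\Lambda(\V;\D_R)=\Lambda(\V,\W;\D_R)
+\mu[\gamma\in\Loops(\V)\sm\Loops(\W),\ \gamma\subset\D_R].
\]
Subtract $\log\log R$ and let $R\to\infty$.
Proposition~\ref{exists} and monotone convergence give
\begin{equation}
\label{split}
\lambda(\V)=\lambda(\V,\W)+\mu[\Loops(\V)\sm\Loops(\W)].
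\end{equation}

Let $f$ be a M\"obius involution and take $\W=f(\V)$.
Then $f(\W)=\V$, so up to null sets $f$ maps
$\Loops(\V)\sm\Loops(\W)$ onto $\Loops(\W)\sm\Loops(\V)$.
These two sets have the same mass by
Proposition~\ref{LWprop}.
Also $\lambda(\V,\W)=\lambda(\W,\V)$, since both lists
define the same set of loops.
The right side of~\eqref{split} is thus unchanged when $\V$
and $\W$ are exchanged, and we conclude that
\begin{equation}
\label{inv}
\lambda(f(\V))=\lambda(\V)
\qquad\text{for all admissible }\V.
\end{equation}
The involutions $z\mapsto c-z$ and $z\mapsto a/z$, $a\ne0$,
generate the M\"obius group, because $z+c=c-(-z)$ and
$az=a/(1/z)$.
Hence~\eqref{inv} holds for every M\"obius
transformation~$f$.

Finally, $g(\zeta)=1/\zeta$ maps $\Outer_r$ onto
$\D_{1/r}\sm\{0\}$, and the loops through $0$ form a null
set.
By Proposition~\ref{exists} and~\eqref{inv}, as
$r\downarrow0$,
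\begin{equation}
\label{final}
\begin{aligned}
\Lambda(\V;\Outer_r)&=\Lambda(g(\V);\D_{1/r})\\
&=\log\log(1/r)+\lambda(\V)
+O_\V\Bigl(\frac1{\log(1/r)}\Bigr).
\end{aligned}
\end{equation}
Taking $\V=(V_1,V_2)$, we see that $\Lambda^*(V_1,V_2)$
exists and equals $\lambda(V_1,V_2)$, which is M\"obius
invariant by~\eqref{inv}.
\end{proof}

\begin{remark}
The proof also yields the variants of the theorem given
in~\cite[Sect.~4.3]{FL}.
It applies to any finite number of sets, and it shows that
the cutoff $\D_R$ leads to the same limit.
Choosing $g(\zeta)=1/(\zeta-z)$ gives~\eqref{final} for
$\Outer_r(z)$, with an implied constant that also depends
on~$z$.
\end{remark}

\subsection{Estimate for a small hull}
\label{sec:annulus}

The application in~\cite{FL} uses an asymptotic formula for
$\Lambda^*(V_1,V_2)$ when $V_1$ is a short initial segment
of whole-plane SLE and $V_2$ is the complement of a simply
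connected domain.
This too follows from Lemma~\ref{radius}.

\begin{proposition}
\label{hull}
Let $V_1,V_2\subset\Chat$ be closed and connected, with
$0\in V_1$ and $\infty\in V_2$.
If $\rad V_1=t\in(0,1/8]$ and $\dist(0,V_2)=1$, then
\[
\Lambda^*(V_1,V_2)
=-\log\log(1/t)+O\Bigl(\frac1{\log(1/t)}\Bigr).
\]
\end{proposition}

\begin{proof}
Suppose that $K$ is compact and connected, with $0\in K$ and
$\rad K=1/2$.
Every closed curve in $\D_{1/2}$ that surrounds the origin
meets~$K$.
Brownian motion from $C_1$ traces such a curve before time
$\tau_2$ with some universal probability $\alpha>0$.
So $K$ is nonpolar and $\alpha_K\ge\alpha$.
The maps $f_1(z)=z/(2t)$ and $f_2(z)=1/(2z)$ take $V_1$
and~$V_2$, respectively, to sets of this kind.

Let $\W=(\Dbar_t,\Chat\sm\D)$.
By scaling, \eqref{polar} and~\eqref{hit},
\[
\Lambda(\W;\D_R)
=\int_{1/t}^{R/t}\nu_r[\Loops(\Dbar)]\,dr
=\log\log(R/t)-\log\log(1/t)+O(t),
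\]
and so $\lambda(\W)=-\log\log(1/t)+O(t)$.
Since $\Loops(V_1,V_2)\subset\Loops(\W)$, \eqref{split}
gives
\[
0\le\lambda(\W)-\lambda(V_1,V_2)
\le\sum_{j=1}^2\mu[\Loops(\W)\sm\Loops(V_j)].
\]
The map $f_j$ sends the loops counted in the $j$th term to
loops of radius at least $1/(2t)\ge4$ that meet $\Dbar$ and
miss $f_j(V_j)$.
By~\eqref{polar} and~\eqref{miss}, each term is at most
\[
\int_{1/(2t)}^\infty\frac{5\,dr}{\alpha\,r\log^2r}
=\frac5{\alpha\log(1/(2t))}.\qedhere
\]
\end{proof}

\begin{remark}
A hull that contains $0$ and has capacity $\log s$ has
radius between $s$ and $4s$, so the estimate also holds with
$s$ in place of~$t$.
This is the accuracy used in the proof
of~\cite[Proposition~3.4]{FL}.
Field and Lawler prove a finer expansion, with error $O(s)$,
in~\cite[Proposition~3.3]{FL}.
That refinement is not part of Theorem~\ref{main}, and we do
not reprove it.
\end{remark}

\end{document}
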